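\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Fk}{\mathcal F}
\newcommand{\Hk}{\mathcal H}
\newcommand{\Dk}{\mathcal D}
\newcommand{\Tk}{\mathcal T}
\newcommand{\Vk}{\mathcal V}
\newcommand{\Ok}{\mathcal O}
\newcommand{\Jk}{\mathcal J}
\newcommand{\Sf}{\mathsf S}
\newcommand{\om}{\omega}
\newcommand{\sig}{\sigma}
\newcommand{\gam}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Cov}{Cov}
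\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Positive dimension of substitution spectra]{Positive dimension of the spectrum and polynomial weak mixing for Salem and other non-Pisot substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a primitive aperiodic substitution whose Perron--Frobenius eigenvalue is neither a Pisot number nor a Salem number of degree four. We prove that the continuous spectrum of its $\Z$-action, and of every suspension flow over it, has positive Hausdorff dimension. For a weakly mixing $\Z$-action it follows that a dense set of observables is weakly mixing at a polynomial rate, and that the system is mixing outside a set of times of polynomially small density. The main case is that of Salem numbers of degree at least six, where uniform H\"older bounds are known to fail. There the result comes from the transience of a random walk on the overlaps of two tilings.
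\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the local behavior of spectral measures of substitution systems. For a weakly mixing system one would like to know how fast the spectral measure of a ball shrinks with its radius. A power law corresponds to a polynomial rate of weak mixing \cite{Last,Knill}. Power laws are known for \emph{almost every} member of several families: suspension flows over substitutions with a second expanding eigenvalue \cite{BS14}, translation flows \cite{Forni,BS21}, and interval exchanges of non-rotation type \cite{AFS}.

Much less is known for a given system. Bufetov, Marshall-Maldonado and Solomyak \cite{BMS} proved log-H\"older bounds for weakly mixing $\Z$-actions whose substitution matrix is irreducible over $\Q$ and has no eigenvalue on the unit circle. For substitutions of Salem type they proved H\"older bounds at the countably many points of the number field, and showed that the exponents have infimum zero. This rules out a uniform H\"older estimate, but it leaves open whether the spectrum has positive dimension.

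We prove that a power law holds for each individual system, at almost every point with respect to the continuous part of the spectral measure (Theorem~\ref{th:main}). The only assumption is that the Perron--Frobenius eigenvalue $\theta$ is neither a Pisot number nor a Salem number of degree four. The matrix may be reducible, the roof vector is arbitrary, and the exponent does not depend on the roof vector. Polynomial weak mixing for a dense set of observables follows (Theorem~\ref{th:qwm}).

Two ideas are involved. The first is a probabilistic model in which the spectral parameter is observed one scale at a time. Its conditional laws are again spectral measures, so Diophantine arguments can be restarted at any stopping time. The second idea is needed for Salem numbers. The non-real conjugates of the offset between two tilings perform a martingale in $\R^{\deg\theta-2}$. We show by a discrete maximum principle that this martingale rarely visits sparse sets, and deduce a quantitative form of transience when $\deg\theta\ge6$.

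\section{Statement of results}

\subsection{Background}
We refer to \cite{Queff} for the basic theory. Let $\zeta$ be a primitive aperiodic substitution on $d$ letters, with substitution matrix $\Sf$ and Perron--Frobenius eigenvalue $\theta$. Let $(X_\zeta,T,\mu)$ be the uniquely ergodic $\Z$-action, and $U$ its Koopman operator. Words occurring in $X_\zeta$ are called \emph{legal}.

A vector $s\in\R^d_+$ defines a suspension flow. Its points are tilings $\Tk$ of the line in which the letter $a$ is an interval of length $s_a$, and $U_tf(\Tk)=f(\Tk-t)$. We write $e(t)=e^{2\pi it}$ and define spectral measures by $\langle U_tf,f\rangle=\int e(\om t)\,d\sig_f(\om)$, and likewise for $U$. We call $\om$ an \emph{eigenvalue} if it is an atom of some $\sig_f$. Balls $B(\om,r)$ are closed, and $\|x\|$ is the distance from $x\in\R$ to $\Z$.

A real algebraic integer $\theta>1$ is \emph{Pisot} if its other conjugates lie in the open unit disk; rational integers are included. It is \emph{Salem} if they lie in the closed disk and at least one is on the circle. A Salem number has even degree at least four.

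\subsection{H\"older regularity and quantitative weak mixing}

\begin{theorem}\label{th:main}
Let $\zeta$ be a primitive aperiodic substitution such that $\theta$ is neither a Pisot number nor a Salem number of degree four. There is $\gam\in(0,1)$, depending only on $\zeta$, such that the following holds for the $\Z$-action and for every suspension flow. For every $f\in L^2$,
\begin{equation}\label{eq:main}
\limsup_{r\to0}\ r^{-\gam}\,\sig_f(B(\om,r))<\infty
\end{equation}
for $\sig_f$-almost every $\om$ that is not an eigenvalue. In particular, the continuous part of $\sig_f$ vanishes on all sets of Hausdorff dimension less than $\gam$.
\end{theorem}

\begin{theorem}\label{th:qwm}
Let $\zeta$ and $\gam$ be as above, and suppose that $(X_\zeta,T,\mu)$ is weakly mixing.
\begin{enumerate}
\item[(i)] For a dense set of mean-zero $f\in L^2$ there is $C_f$ such that $\sig_f(B(\om,r))\le C_fr^\gam$ for all $\om$ and $r$, and
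\[
\frac1N\sum_{k<N}|\langle U^kf,g\rangle|^2\le C_f\|g\|_2^2\,N^{-\gam}\qquad\text{for all }g\in L^2,\ N\ge1.
\]
\item[(ii)] There is $\Jk\subset\N$ with $\#(\Jk\cap[0,N))=O(N^{1-\gam/2})$ such that, for all measurable $A,B$,
\[
\mu(A\cap T^{-n}B)\to\mu(A)\mu(B)\qquad\text{as }n\to\infty,\ n\notin\Jk.
\]
\end{enumerate}
\end{theorem}

\subsection{Substitutions of Salem type}
If $\Sf$ is irreducible over $\Q$ and $\theta$ is a Salem number, then the $\Z$-action is weakly mixing; see \cite[Section 5.2]{BMS}. Thus we obtain the following.

\begin{corollary}
If $\Sf$ is irreducible over $\Q$ and $\theta$ is a Salem number of degree at least six, then the spectral type of $U$ on mean-zero functions has positive Hausdorff dimension, and both conclusions of Theorem~\ref{th:qwm} hold.
\end{corollary}

Here \eqref{eq:main} cannot hold at every point, and Theorem~\ref{th:qwm}(i) cannot hold for all cylindrical functions of mean zero, by \cite[Theorem 2.7]{BMS}. So for these systems the restrictions to almost every point and to a dense set are necessary.

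\begin{remark}
We do not prove uniform H\"older bounds for cylindrical functions in the non-Salem case; that question remains open. We also prove nothing for Salem numbers of degree four. There our walk is planar and the proof of transience breaks down. We expect Theorem~\ref{th:main} to be false in that case.
\end{remark}

\subsection{Comparison with earlier results}
For almost every suspension, in the presence of a second expanding eigenvalue, positive dimension follows from \cite{BS14}; see Section 7 there. For a fixed system the estimates of \cite{BS14,BMS} hold at all points, but they are logarithmic and give no lower bound on the dimension.

In the Salem case, Marshall-Maldonado and Solomyak \cite{MS} obtain a rate slightly worse than a power of $\log\log$ for almost every suspension, and a $\log^*$ rate for the self-similar one. We know of no published lower bound for the dimension of the spectrum of any Salem substitution system.

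Sets of times as in Theorem~\ref{th:qwm}(ii) are studied by Park and Park \cite{PP}, who obtain much thinner ones for a class of rank-one maps. Such a set is necessarily infinite, since substitutions are never mixing \cite{DK}.

\subsection{Scheme of the proofs}
Let $t_n$ be the length of $\zeta^n(v)$ for a suitable return word $v$. The product estimate of \cite{BS14} bounds $\sig_f(B(\om,\theta^{-N}))$ by a multiple of $\exp(-c\sum_{n<N}\sin^2\pi\om t_n)$. We show that the sum grows linearly for almost every $\om$ that is not an eigenvalue.

In Section~\ref{sec:model} we pick $\om$ at random and record a ``click'' at time $n$ with probability $\sin^2\pi\om t_n$. This is the measurement used in Kitaev's phase estimation \cite{Kitaev}. The main estimate, Proposition~\ref{prop:main}, says that after enough clicks, $\ell$ consecutive times without a click are unlikely to occur in the next $\ell^{1+\beta}$ steps. Section~\ref{sec:proof} deduces both theorems from it. Section~\ref{sec:exp} proves it when $\theta$ has another conjugate outside the unit circle, using Liouville's inequality as in \cite[Section 5]{BS14} and \cite[Section 3]{BMS}.

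Section~\ref{sec:Salem} treats Salem numbers. A long stretch without clicks forces large correlations at times $ht_n$, for integers $h$. We compute these correlations through the overlaps of two tilings, in the sense of \cite{Sol97}. The view of the conjugates as a random walk goes back to Boyd's heuristics for $\beta$-expansions \cite{Boyd}. The maximum principle is a discrete form of the Krylov--Tso estimate \cite{Krylov,Tso}, used in the spirit of Lawler's work on balanced random walks \cite{Lawler}.

\section{A probabilistic model for spectral measures}\label{sec:model}

\subsection{Conventions}
We work with a suspension flow until the end of the proof of Theorem~\ref{th:main}. Passing to a power of $\zeta$ changes neither the flow nor the assumption on $\theta$. So we may assume that some word $V$ occurs in every $\zeta(a)$ and contains every legal word of length three, one of them twice. Then $\theta\ge4$. Let $v$ be the part of $V$ from the middle letter of the first of these two occurrences up to, but not including, the middle letter of the second.

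Let $u$ be a positive vector with entries in $\Z[\theta]$ and $\Sf^{\sf T}u=\theta u$. Write $|w|_s$ and $|w|_u$ for the length of a word $w$ measured with $s$ and with $u$. Fix $\theta_*\in(1,\theta)$ larger than the moduli of the other eigenvalues of $\Sf$. After rescaling time,
\begin{equation}\label{eq:length}
|\zeta^n(a)|_s=\theta^nu_a+O_s(\theta_*^n).
\end{equation}
Put
\[
v_0=|v|_u,\quad t_n=|\zeta^n(v)|_s,\quad q_n(\om)=\sin^2(\pi\om t_n),\quad Q_{n,N}=\sum_{n\le j<N}q_j .
\]
Note that $q_n(\om)\ge4\|\om t_n\|^2$.

The constants $c,C>0$ depend only on $\zeta$ and may change from line to line. We fix a sufficiently small $\kappa=\kappa(\zeta)\in(0,1)$. The threshold $n_0$ may depend on $s$ and, from Section~\ref{sec:clicks} on, on the function fixed there. Let $\Dk_n$ be a partition of $\R$ into intervals of length $\theta^{-n}$.

We use the following sampling inequality. Let $G$ range over a partition of $\R$ into intervals of length $\delta$, and let $3G$ be the concentric triple of $G$. If $F$ is the Fourier transform of an $L^2$ function supported in an interval of length $O(1/\delta)$, then
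\begin{equation}\label{eq:sample}
\sum_G\sup_{3G}|F|^2\le C\delta^{-1}\|F\|_2^2 .
\end{equation}
Indeed, after a modulation $\|F'\|_2\le C\delta^{-1}\|F\|_2$, while $\sup_G|F|^2\le\delta^{-1}\int_G|F|^2+2\int_G|FF'|$.

\subsection{The product estimate}
By recognizability \cite{Mosse}, every tiling splits uniquely into level-$N$ supertiles $\zeta^N(x_l)$, $l\in\Z$, with $x\in X_\zeta$. The \emph{type} of the $l$-th supertile is the word $x_{l-1}x_lx_{l+1}$. For a type $w$ put $F_{N,w}[\psi](\Tk)=\sum_p\psi(-p)$, where $p$ runs over the left endpoints of the level-$N$ supertiles of type $w$.

Let $\Hk_n$ be the space of $f\in L^2$ that depend only on the tiling in $[-t_n,t_n]$. The union of these spaces is dense. Supertiles of level $N>n$ are longer than $t_n$. Hence $f\in\Hk_n$ can be written as $f=\sum_wF_{N,w}[\psi_{N,w}]$, with $\psi_{N,w}$ supported on the supertile placed at the origin. Each type occurs in every supertile of level $N+1$, so
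\begin{equation}\label{eq:psi}
\|\psi_{N,w}\|_2^2\le C\theta^N\|f\|_2^2 .
\end{equation}
The next lemma is a version of the estimate of \cite{BS14} that starts at level $n$ and is summable over frequencies.

\begin{lemma}\label{lem:weight}
Let $n\ge n_0$ and $f\in\Hk_n$. There are numbers $W_I$, $I\in\Dk_n$, with $\sum_IW_I\le C\|f\|_2^2$, such that for all $N>n$, all $\om\in I$ and all types $w$,
\[
\max\bigl\{\theta^{-2N}|\wh\psi_{N,w}(\om)|^2,\ \sig_f(B(\om,\theta^{-N}))\bigr\}\le W_Ie^{-cQ_{n,N}(\om)}.
\]
\end{lemma}

\begin{proof}
Let $\Phi_N=\max_w|\wh\psi_{N,w}|/u_w$, where $u_w$ is the entry of $u$ at the middle letter of $w$. The function $\psi_{N+1,w}$ is a sum of translates of functions $\psi_{N,w'}$, and the corresponding $u_{w'}$ add up to $\theta u_w$. Two of these translates have the same type and are at distance $t_N$. Since $|1+e(\om t_N)|\le2-q_N(\om)$, we get $\Phi_{N+1}\le\theta e^{-cq_N}\Phi_N$.

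Put $W_I=C\theta^{-2n}\sup_{3I}\Phi_{n+1}^2$. Then $\sum W_I\le C\|f\|_2^2$ by \eqref{eq:sample} and \eqref{eq:psi}. The function $Q_{n,N}$ varies by at most $C$ on $B(\om,\theta^{-N})$. So $\theta^{-2N}|\wh\psi_{N,w}|^2\le W_Ie^{-cQ_{n,N}(\om)}$ on this whole ball.

Now let $\phi(t)=e(\om t)1_{[0,c\theta^N]}(t)$, with $c$ small. Then $|F_{N,w}[\phi]|\le1$, and $|\wh\phi|\ge c\theta^N$ on the ball. For $\psi=\psi_{N,w}$, the measures $|\wh\phi|^2\sig_{F_{N,w}[\psi]}$ and $|\wh\psi|^2\sig_{F_{N,w}[\phi]}$ coincide, since both are the spectral measure of $F_{N,w}[\phi*\psi]$. So the $\sig_{F_{N,w}[\psi]}$-measure of the ball is at most $C\theta^{-2N}\sup|\wh\psi|^2$, with the supremum over the ball. It remains to sum over $w$ and enlarge the constant in $W_I$.
\end{proof}

\subsection{Clicks}\label{sec:clicks}
Fix a unit vector $f\in\bigcup_n\Hk_n$. Choose $\om$ with law $\sig_f$. Given $\om$, let $X_j\in\{0,1\}$, $j\ge0$, be independent, with $\PP_\om(X_j=1)=q_j(\om)$. We say that there is a \emph{click} at $j$ if $X_j=1$. Put
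\[
\Fk_n=\sigma(X_0,\dots,X_{n-1}),\qquad X_{n,N}=\sum_{n\le j<N}X_j,\qquad \tau_k(n)=\inf\{N:X_{n,N}=k\}.
\]
Conditionally on $\Fk_n$, the law of $\om$ is the normalized spectral measure of
\[
\prod_{j<n}\tfrac12\bigl(I+(-1)^{X_j}U_{t_j}\bigr)f .
\]
This function belongs to $\Hk_n$ for $n\ge n_0$, because $t_n^{-1}\sum_{j<n}t_j\to1/(\theta-1)\le1/3$. \emph{Thus Lemma~\ref{lem:weight} applies to the conditional law of $\om$ at any time $n\ge n_0$.} The conditional estimates below hold on every atom of $\Fk_n$, so they also hold at finite stopping times.

For a sum $X$ of independent Bernoulli variables with $\EE X=Q$, Chernoff's bounds give
\begin{equation}\label{eq:chernoff}
\PP(X\ge k)\le e^{-k}\ \text{ if }Q\le k/8,\qquad \PP(X\le k)\le e^{-k}\ \text{ if }Q\ge4k.
\end{equation}

Pisot's theorem \cite{Salem} states that $\sum_j\|x\theta^j\|^2=\infty$ for every $x\neq0$, unless $\theta$ is a Pisot number. By compactness, for each $k$ there is $\Lambda=\Lambda(k)$ such that
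\begin{equation}\label{eq:Lambda}
\sum_{j<\Lambda}\|x\theta^j\|^2\ge20k\qquad\text{for all }x\in[v_0/\theta,v_0].
\end{equation}
Suppose that $n\ge n_0$, $\Lambda\le\kappa n$ and $\theta^{-n-1}<|\om-\om'|\le\theta^{-n}$. By \eqref{eq:length}, the numbers $|\om-\om'|t_{n+j}$, $j<\Lambda$, differ from $x\theta^j$, with $x=|\om-\om'|v_0\theta^n$, by amounts exponentially small in $n$. Hence
\begin{equation}\label{eq:sep}
Q_{n,n+\Lambda}(\om)+Q_{n,n+\Lambda}(\om')\ge2\sum_{j<\Lambda}\|(\om-\om')t_{n+j}\|^2>16k .
\end{equation}
In particular, each set $\{\om:\sum_{j\ge n}q_j(\om)\le1\}$ is discrete. So $\sum_jq_j(\om)=\infty$ for all but countably many $\om$.

\begin{lemma}\label{lem:stall}
Let $k\ge8$, let $\Lambda$ satisfy \eqref{eq:Lambda}, and let $n\ge\max\{n_0,\Lambda/\kappa\}$. Then
\[
\PP\bigl(\tau_k(n)<\infty,\ \tau_{2k}(n)>\tau_k(n)+\Lambda\mid\Fk_n\bigr)\le Ce^{-ck}.
\]
\end{lemma}

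\begin{proof}
Put $N(\om)=\sup\{N:Q_{n,N}(\om)\le k/8\}$. By \eqref{eq:chernoff}, $X_{n,N(\om)}<k$ outside $\PP_\om$-probability $e^{-k}$. In that case the event in question implies $N(\om)<\infty$ and $X_{n,N(\om)+\Lambda}<2k$. By \eqref{eq:chernoff} again, it is enough to bound the conditional measure of
\[
E=\{\om:\ N(\om)<\infty,\ Q_{n,N(\om)+\Lambda}(\om)<8k\}.
\]
Let $I\in\Dk_n$ meet $E$, and choose $\om_0\in E\cap I$ with the least value $N=N(\om_0)$. If some $\om\in E\cap I$ had $|\om-\om_0|>\theta^{-N}$, then \eqref{eq:sep}, applied at some level in $[n,N)$, would contradict the definition of $E$. So $E\cap I\subset B(\om_0,\theta^{-N})$. This ball has measure at most $W_Ie^{-c(k/8-1)}$ by Lemma~\ref{lem:weight}. Now sum over $I$.
\end{proof}

An \emph{$\ell$-run} is a set of at least $\ell$ consecutive times without a click. The following is the main estimate.

\begin{prop}\label{prop:main}
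Under the assumptions of Theorem~\ref{th:main} there are $\beta\in(0,1)$ and $\ell_0$, depending only on $\zeta$, with the following property. Let $\ell\ge\ell_0$, $n\ge n_0$ and $\ell^{1+\beta/2}\le L\le\min\{\ell^{1+\beta},\kappa n\}$. Put $\tau=\tau_{\lceil\ell^{\beta/6}\rceil}(n)$. Then
\[
\PP\bigl(\tau<\infty\text{ and }[\tau,\tau+L)\text{ contains an }\ell\text{-run}\mid\Fk_n\bigr)\le\ell^{-\beta}.
\]
\end{prop}

To prove it, it is enough to show that, outside conditional probability $\ell^{-\beta}$,
\begin{equation}\label{eq:enough}
\tau=\infty,\quad\text{or}\quad[\tau',\tau'+2L)\text{ contains no $\ell$-run for some }\tau'\in[n,\tau].
\end{equation}
Indeed, in the second case $\tau\le\tau'+\lceil\ell^{\beta/6}\rceil\lceil\ell\rceil\le\tau'+L$.

\section{Proof of Theorems \ref{th:main} and \ref{th:qwm}}\label{sec:proof}

In this section we assume Proposition~\ref{prop:main}. An application of it at a stopping time is called a \emph{trial}, and the trial \emph{fails} if the event in the proposition occurs. A \emph{gap} is a maximal interval of times without clicks.

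\begin{lemma}\label{lem:density}
There is $\gam_0=\gam_0(\zeta)>0$ such that, almost surely, either there are finitely many clicks or $\liminf_NX_{0,N}/N\ge\gam_0$.
\end{lemma}

\begin{proof}
We argue on the event that there are infinitely many clicks.

{\bf Step 1.} \emph{For large $j$, a gap beginning at $j$ has length at most $j^{1/(1+\beta)}$.}

Define $\ell_i$ and $L_i$ by $L_i=\ell_i^{1+\beta}=\ell_0^{1+\beta}(1+\kappa/2)^i$. Fix an integer $\nu_0\ge\max\{n_0,L_0/\kappa\}$. Make the $i$-th trial at time $\nu_i$ with parameters $\ell_i,L_i$. Denote its time $\tau$ by $\tau^i$, and put $\nu_{i+1}=\tau^i+\lceil L_i/2\rceil$. By induction $\nu_i\ge L_i/\kappa$, as the proposition requires.

By the Borel--Cantelli lemma only finitely many trials fail. If $i$ is large and the $i$-th trial succeeds, then
\[
\tau^{i+1}\le\nu_{i+1}+\lceil\ell_{i+1}^{\beta/6}\rceil\lceil\ell_i\rceil\le\tau^i+L_i-2\ell_i .
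\]
So every gap beginning in $[\tau^i,\tau^{i+1})$ is shorter than $\ell_i\le(\tau^i)^{1/(1+\beta)}$.

{\bf Step 2.} \emph{Counting the gaps.}

For each power of two $\ell\ge\ell_0$, make a new sequence of trials, all with parameters $\ell$ and $L=\ell^{1+\beta/2}$. Start at $\nu_0=\lceil\max\{n_0,L/\kappa\}\rceil$ and put $\nu_{i+1}=\tau^i+\lceil L\rceil$. The outcome of each trial is known when the next one starts. Let $F_M$ count the failures among the first $M$ trials. With $j=\lceil\ell^{-\beta/3}M\rceil$,
\[
\PP(F_M\ge j)\le\binom Mj\ell^{-\beta j}\le(e\ell^{-2\beta/3})^j .
\]
If $\ell_0$ is large, the sum of these bounds over $M$ is at most $C\ell^{-\beta/3}$. So, almost surely, $F_M\le\ell^{-\beta/3}M$ for all but finitely many pairs $(\ell,M)$.

Consider gaps of length at least $\ell$. At most $\lceil\ell^{\beta/6}\rceil+1$ of them begin in $[\nu_i,\tau^i)$. The number beginning in $[\tau^i,\nu_{i+1})$ is at most $1$ if the trial succeeds, and at most $3\ell^{\beta/2}$ if it fails. At most $N/L+1$ trials start before time $N$, and at most $\nu_0/\ell+1$ such gaps begin before $\nu_0$. So the gaps with length in $[\ell,2\ell)$ that begin before $N$ have total length at most
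\[
CN\ell^{-\beta/3}+O(\ell^{1+\beta/2}),
\]
where the implied constant is random but independent of $\ell$ and $N$.

By Step 1, for large $N$ only $\ell\le N^{1/(1+\beta)}$ contribute. Summing over $\ell\ge\ell_1$ gives $CN\ell_1^{-\beta/3}+o(N)$. Choose $\ell_1=\ell_1(\zeta)$ with $C\ell_1^{-\beta/3}\le1/2$. Then the clicks have lower density at least $1/(2\ell_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $f$ be as in Section~\ref{sec:clicks}. Given $\om$, almost surely $X_{0,N}-Q_{0,N}(\om)=o(N)$. Outside a countable set of $\om$ there are almost surely infinitely many clicks. Hence $\liminf Q_{0,N}(\om)/N\ge\gam_0$ for almost every $\om$ with respect to the continuous part of $\sig_f$. Lemma~\ref{lem:weight} gives \eqref{eq:main} for any $\gam<c\gam_0/\log\theta$.

For general $f$, take unit vectors $f_i\in\bigcup_n\Hk_n$ with dense span. The measure $\sig=\sum2^{-i}\sig_{f_i}$ has maximal spectral type. At $\sig$-almost every $\om$, the ratio $\sig_f(B(\om,r))/\sig(B(\om,r))$ has a finite limit as $r\to0$, and the same ratio for some $f_i$ has a positive limit. So \eqref{eq:main} passes from the $f_i$ to $f$. The statement on dimension is the mass distribution principle.

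Finally, take $s=(1,\dots,1)$ and regard $f\in L^2(X_\zeta)$ as a function on the suspension. Its spectral measure for the flow is the periodic extension of $\sig_f$, multiplied by $(\sin\pi\om/\pi\om)^2$; see \cite[Lemma 5.6]{BerSol}. This proves the theorem for the $\Z$-action.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:qwm}]
(i) Let $f_0$ have mean zero, and put
\[
G_j=\{\om:\ \sig_{f_0}(B(\om,r))\le jr^\gam\text{ for all }r>0\}.
\]
By Theorem~\ref{th:main}, the spectral projections $1_{G_j}(U)f_0$ converge to $f_0$. Each such projection $f$ satisfies $\sig_f(B(\om,r))\le j(2r)^\gam$ for all $\om$ and $r$.

The second bound follows as in \cite{Last,Knill}. Write $\langle U^kf,g\rangle=\int e(k\om)\phi\,d\sig_f$ with $\|\phi\|_{L^2(\sig_f)}\le\|g\|_2$. By Fej\'er summation and Schur's test, the Ces\`aro average is at most
\[
C\|g\|_2^2\,\sup_\om\int\min\{1,(N\|\om-\om'\|)^{-2}\}\,d\sig_f(\om')\le C_f\|g\|_2^2N^{-\gam}.
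\]

(ii) Let $(f_i)$ be dense among mean-zero functions, with each $f_i$ as in (i). Put $\Jk_p=\{k:\max_{i,j\le p}|\langle U^kf_i,f_j\rangle|>1/p\}$. These sets increase with $p$. By (i) there is an increasing sequence $N_p$ such that $\#(\Jk_p\cap[0,N))\le N^{1-\gam/2}$ for $N\ge N_p$. Take $\Jk=\bigcup_p\Jk_p\cap[N_p,N_{p+1})$.
\end{proof}

\section{The case of an expanding conjugate}\label{sec:exp}

Here we prove Proposition~\ref{prop:main} when $\theta$ has a conjugate $\theta'\neq\theta$ with $|\theta'|>1$. The first lemma is essentially in \cite[Section 5]{BS14}.

\begin{lemma}\label{lem:liouville}
There are $\delta>0$ and an integer $K\ge2$ such that $\max_{r\le j\le Kr}\|x\theta^j\|\ge2\delta$ for all $x\in[v_0/\theta,v_0]$ and all integers $r\ge K$.
\end{lemma}

\begin{proof}
Let $P$ be the minimal polynomial of $\theta$. Suppose that $x\theta^j=p_j+\eps_j$, with $p_j\in\Z$ and $|\eps_j|<2\delta$, for $r\le j\le Kr$. If $\delta$ is small, the integers $p_j$ satisfy the recurrence given by $P$ in this range.

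For a root $\alpha$ of $P$, write $P(X)/(X-\alpha)=\sum_ib_i(\alpha)X^i$ and $y_j(\alpha)=\sum_ib_i(\alpha)p_{j+i}$. For $r\le j\le Kr-\deg P$ we have $y_{j+1}(\alpha)=\alpha y_j(\alpha)$, and $y_j(\alpha)=O(1)$ if $\alpha\ne\theta$. Also $y_r(\theta)=x\theta^rP'(\theta)+O(1)$, which is non-zero for large $r$. So $\prod_\alpha y_r(\alpha)$ is a non-zero integer of modulus at most $C\theta^r|\theta'|^{-(K-1)r}$. This is impossible for large $K$.
\end{proof}

Applying the lemma with $r=K,K^3,K^5,\dots$, we see that \eqref{eq:Lambda} holds with $\Lambda(k)\le e^{Ck}$. Moreover, by \eqref{eq:length}, if $n\ge n_0$, $K\le r\le\kappa n$ and $\theta^{-n-1}<|\om-\om'|\le\theta^{-n}$, then
\begin{equation}\label{eq:sep2}
\max_{r\le j\le Kr}\|(\om-\om')t_{n+j}\|\ge\delta .
\end{equation}

\begin{lemma}\label{lem:persist}
For $n\ge n_0$, $K\le m\le\kappa n$ and $a,b\ge1$,
\[
\PP\bigl(X_{n,n+m}\ge a,\ X_{n+m,n+(K+1)m}\le b\mid\Fk_n\bigr)\le e^{-a}+e^{-b}+Cm^{Cb}e^{-ca}.
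\]
\end{lemma}

\begin{proof}
By \eqref{eq:chernoff}, it is enough to bound the conditional measure of
\[
E=\{\om:\ Q_{n,n+m}(\om)>a/8,\ \ Q_{n+m,n+(K+1)m}(\om)<4b\}.
\]
Divide $\R/\Z$ into arcs shorter than $\delta$. The \emph{pattern} of $\om\in E$ lists the times $j\in[n+m,n+(K+1)m)$ with $\|\om t_j\|\ge\delta/2$, together with the arcs containing the points $\om t_j$. At most $4b/\delta^2$ times are listed, so there are at most $m^{Cb}$ patterns.

If $\om,\om'\in E\cap I$, with $I\in\Dk_n$, have the same pattern, then $\|(\om-\om')t_j\|<\delta$ throughout this range. By \eqref{eq:sep2} with $r=m$, this forces $|\om-\om'|\le\theta^{-n-m}$. Now apply Lemma~\ref{lem:weight} to each pattern and sum over $I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main} in this case]
Put $m=\lfloor\ell/(2K+2)\rfloor$ and $a=\lceil(\log m)^3\rceil$. Let $k=\lfloor c\log m\rfloor$, with $c$ so small that $\Lambda(k)\le\sqrt m$. Apply Lemma~\ref{lem:stall} at $a$ successive stopping times, $k$ clicks apart. Since $a\sqrt m\le m$, there is $\alpha=\alpha(\zeta)>0$ such that for all $n'\ge n$ and large $\ell$,
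\begin{equation}\label{eq:amplify}
\PP\bigl(\tau_k(n')<\infty,\ X_{\tau_k(n'),\tau_k(n')+m}<a\mid\Fk_{n'}\bigr)\le m^{-\alpha}.
\end{equation}
Decreasing $\alpha$, we may also assume that $e^{-k}\le m^{-\alpha}$.

Let $\tau'=\tau_k(n)$, and suppose that it is finite. Call $B_i=[\tau'+im,\tau'+(i+1)m)$ \emph{occupied} if it contains at least $k$ clicks. By \eqref{eq:amplify}, $B_0$ is occupied outside probability $m^{-\alpha}$.

Fix $i$. By \eqref{eq:amplify} again, the probability that $B_i$ is occupied while $B_i\cup B_{i+1}$ has fewer than $a$ clicks is at most $m^{-\alpha}$. Apply Lemma~\ref{lem:persist} with $2m$ in place of $m$ and $b=2Kk$. Its last term is $\exp(O(\log^2m)-c\log^3m)$. We find that the probability that $B_i$ is occupied, but none of $B_{i+2},\dots,B_{i+2K+1}$ is, is at most $3m^{-\alpha}$.

Take the union over $i\le m^{\alpha/2}$. Outside probability $Cm^{-\alpha/2}$, no $2K+1$ consecutive blocks in this range are all unoccupied, so the range contains no $\ell$-run. This gives \eqref{eq:enough} with $\beta=\min\{\alpha,1\}/3$.
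\end{proof}

\section{The Salem case}\label{sec:Salem}

Now let $\theta$ be a Salem number of degree $D+2$, with $D\ge4$. It is a unit. Its non-real conjugates $\lambda_i,\overline{\lambda_i}$, $1\le i\le D/2$, have modulus one and are not roots of unity.

For $z\in\Z[\theta]$, let $\iota(z)\in\C^{D/2}=\R^D$ be the vector of its images under $\theta\mapsto\lambda_i$, and let $z'$ be its image under $\theta\mapsto1/\theta$. Then $\iota(\theta z)=\Theta\iota(z)$, where $\Theta=\mathrm{diag}(\lambda_i)$ is a rotation. Taking norms gives
\begin{equation}\label{eq:norm}
|z|\,|z'|\,|\iota(z)|^D\ge1\qquad\text{for }z\neq0 .
\end{equation}

For $x\in X_\zeta$, let $p_l(x)$, $l\in\Z$, be the vertices of the corresponding tiling with tile lengths $u_a$ and $p_0=0$. For $E\subset\R$ and $t\in\R$ put
\[
\Gamma(E,t)=\int\#\{l\in\Z:\ t-p_l(x)\in E\}\,d\mu(x).
\]
Sections \ref{sec:walk}--\ref{sec:trans} are devoted to the following estimate.

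\begin{prop}\label{prop:walk}
There is $\eps_0=\eps_0(\zeta)>0$ such that the following holds for $0<\eps\le\eps_0$, $B\ge1$ and all $R\ge R_0(\zeta,\eps,B)$. Let $h,N$ be integers with $R^{1-\eps}\le|h|\le R$ and $R^2\le N\le R^{2+\eps}$. Let $E\subset[-B,B]$ be a union of intervals of length $1/R$, with $|E|\le R^{-5(D+1)\eps}$. Then
\[
\sum_{k<N}\Gamma(E,h\theta^kv_0)\le C_BNR^{-\eps}.
\]
\end{prop}

\subsection{The overlap walk}\label{sec:walk}
Let $\Tk$ be the tiling with vertices $p_l(x)$, for some $x\in X_\zeta$. Subdividing it $k$ times according to $\zeta$ gives the \emph{$k$-tiles}, which have lengths $\theta^{-k}u_a$ and vertices in $\Z[\theta]$. The \emph{label} of such a tile is the letter $a$. Let $P_k(y)$ be the $k$-tile containing $y\in\R$, and let $H_k(y)$ be the image under $\iota$ of its left endpoint. Then $|H_{k+1}-H_k|\le C$, and the values of $H_k$ on adjacent $k$-tiles differ by at most $C$.

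The next lemma constructs the averages of the divergent limit of $H_k$. They are analogous to the finitely additive measures of Bufetov \cite{Bu}.

\begin{lemma}\label{lem:avg}
There is an $\R^D$-valued function $A$ of bounded intervals such that $|J|A(J)$ is additive and the following hold.
\begin{enumerate}
\item[(a)] If $[p,p+\theta^{-k}u_a)$ is a $k$-tile with label $a$, and $J\subset[0,u_a)$, then $A(p+\theta^{-k}J)=\iota(p)+\Theta^{-k}A_a(J)$, where $A_a$ depends only on $a$.
\item[(b)] If $J$ lies within distance $O(\theta^{-k})$ of $y$, then $|A(J)-H_k(y)|\le C(1+\log^+(\theta^{-k}/|J|))$.
\end{enumerate}
Moreover, for $y$ uniform in a $k$-tile, $\Cov(H_{k+j})=j\Sigma+O(1)$, where $\Sigma$ is a fixed positive definite matrix commuting with $\Theta$.
\end{lemma}

\begin{proof}
For $y$ uniform in a $k$-tile, the successive choices of subtiles form a mixing finite Markov chain. We have $H_{k+j}-H_k=\sum_{i=1}^j\Theta^{-k-i}\chi_i$, where $\chi_i$ is a fixed function of the $i$-th state. So $\EE\chi_i=\overline\chi+O(e^{-ci})$ for a fixed vector $\overline\chi$.

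Put $\chi_*=(I-\Theta)^{-1}\overline\chi$. On any tile, the averages of $H_n-\Theta^{-n}\chi_*$ converge as $n\to\infty$. On a tile of level $i$ they stay within $O(1)$ of $H_{\min\{i,n\}}$. Any interval is, up to a null set, a union of tiles with $O(1)$ tiles of each level beyond a given one. By dominated convergence the averages therefore converge on every interval $J$. Call the limit $A(J)$. Property (a) is immediate. The same decomposition gives (b), since on a tile of level $i\ge k$ near $y$ we have $|H_i-H_k(y)|\le C(1+i-k)$.

The covariance of $\chi_i$ and $\chi_{i'}$ is an exponentially decaying function of $i-i'$, up to an error $O(e^{-c\max\{i,i'\}})$. Consider two complex coordinates, or their conjugates, on which $\Theta$ acts by $\lambda$ and $\lambda^*$. Summing geometric series shows that the bilinear covariance of these coordinates of $H_{k+j}$ is $O(1)$ if $\lambda\lambda^*\neq1$, and is $\mathrm{const}\cdot j+O(1)$ if $\lambda\lambda^*=1$. So $\Sigma$ exists and is scalar on each coordinate plane.

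Finally, $A(P_k(y))$ is a martingale within $O(1)$ of $H_k$. Every $k$-tile contains two $(k+1)$-tiles with the same label at distance $\theta^{-k-1}v_0$. By (a), their $A$-values differ by $\Theta^{-k-1}\iota(v_0)$. No complex coordinate of $\iota(v_0)$ vanishes, so each coordinate has linearly growing variance.
\end{proof}

Let $\wt\Tk=\Tk-hv_0$, and define $\wt H_k$ and $\wt A$ for this tiling in the same way. Fix a $0$-tile $P_0$ of $\Tk$, and let $y$ be uniform in $P_0$. Probabilities in Sections \ref{sec:walk}--\ref{sec:trans} refer to $y$, with the filtration generated by the tiles $P_k(y)$. The sequence
\[
M_k=\wt A(P_k(y))-A(P_k(y))
\]
is a martingale with bounded increments, and $M_k=\wt H_k-H_k+O(1)$.

There is $\eta>0$ such that each $k$-tile $P$ of $\Tk$ overlaps some $k$-tile of $\wt\Tk$ in length at least $\eta\theta^{-k}$. Choose one and call it the \emph{partner} of $P$. If $p,\wt p$ are the left endpoints of $P$ and its partner, the \emph{offset} of $P$ is $O(P)=\theta^k(\wt p-p)\in\Z[\theta]$. Write $O_k=O(P_k(y))$. Then
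\begin{equation}\label{eq:offset}
|O_k|\le C,\qquad|M_k-\Theta^{-k}\iota(O_k)|\le C,\qquad O_{k+1}-\theta O_k\in\Delta,
\end{equation}
where $\Delta$ is a finite set depending only on $\zeta$.

The number $O_0+hv_0$ is, up to sign, the $u$-length of a legal word with $O(R)$ letters. Such a word consists of $O(1)$ supertiles of each of $O(\log R)$ levels. So $\iota(O_0)=-h\iota(v_0)+O(\log R)$ and $|O_0'|\le CR$. It follows that
\begin{equation}\label{eq:start}
cR^{1-\eps}\le|M_0|\le CR,\qquad|O_k'|\le C(1+R\theta^{-k}).
\end{equation}
By \eqref{eq:norm}, distinct offsets of tiles $P\subset P_0$ of levels less than $N\le R^3$ differ by at least $cR^{-3D-1}$.

\subsection{Non-degeneracy}
We show that the walk moves in every direction, except at very few offsets.

\begin{lemma}\label{lem:rough}
There are $\eta_0,\delta_0,c_1>0$ with the following property. Let $b$ be a letter, $\xi\in\R^D$ a unit vector, and $t\in[\delta_0/\theta,\delta_0]$. As $J$ ranges over the intervals of length $\eta_0$ with $J,J+t\subset[0,u_b)$, the quantity $\langle\xi,A_b(J+t)-A_b(J)\rangle$ takes two values that differ by at least $c_1$.
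\end{lemma}

\begin{proof}
For $k=1,\dots,D+1$, the tile $[0,u_b)$ contains two $k$-tiles with the same label at distance $d_k=\theta^{-k}v_0$. Take $\eta_0$ small and let $J_k$ be an interval of length $\eta_0$ in the first of them. By Lemma~\ref{lem:avg}(a), $A_b(J_k+d_k)-A_b(J_k)=\Theta^{-k}\iota(v_0)$. By Lemma~\ref{lem:avg}(b), shifting an interval of length $\eta_0$ by at most $t$ changes $A_b$ by $O(t\log(1/t))$.

Put $c_1=\delta_0^2$, and suppose that all the values in question are within $c_1$ of one number $\vartheta$. Then $\vartheta=O(t\log(1/t))$. Telescoping over $\lfloor d_k/t\rfloor$ shifts gives
\[
\langle\xi,\Theta^{-k}\iota(v_0)\rangle=\theta^{-k}v_0\vartheta/t+O(\delta_0\log(1/\delta_0)),\qquad k=1,\dots,D+1 .
\]
The numbers $\theta,\lambda_i,\overline{\lambda_i}$ are distinct, and no complex coordinate of $\iota(v_0)$ vanishes. By Vandermonde's determinant, the vector of left-hand sides stays at a positive distance from the line spanned by $(\theta^{-k})_k$, uniformly in $\xi$. This is a contradiction for small $\delta_0$.
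\end{proof}

Put $L_1=\lceil(3D+2)\log_\theta R\rceil$. For a $k$-tile $P$, let $\Vk_P(\xi)$ be the variance of $\langle\xi,\Theta^kM_{k+L_1}\rangle$ on $P$.

\begin{lemma}\label{lem:elliptic}
There are $c_0=c_0(\zeta)\in(0,1)$ and a set $\Ok$ of at most $(\log R)^C$ numbers such that $\Vk_P(\xi)\ge c_0$ for all unit $\xi$ and all tiles $P\subset P_0$ of level less than $N$ with $O(P)\notin\Ok$.
\end{lemma}

\begin{proof}
Consider two such tiles $P^1,P^2$, possibly of different levels $k_1,k_2$, with offsets $O^1,O^2$. Suppose that both have label $a$, that both partners have label $b$, and that $t=O^1-O^2\in(0,\delta_1]$, where $\delta_1$ is a small constant. We claim that
\begin{equation}\label{eq:two}
\Vk_{P^1}(\xi)+\Vk_{P^2}(\xi)\ge c_2>0\qquad\text{for every unit }\xi .
\end{equation}

Rescale both tiles to $[0,u_a)$. Their overlaps with their partners then have a common part $J_*$ of length at least $\eta/2$. On intervals $J\subset J_*$, the function $\Theta^{k_i}(\wt A-A)$ becomes, up to an additive constant,
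\[
G_i(J)=A_b(J-O^i)-A_a(J).
\]
Thus $G_2(J)-G_1(J)=A_b(J-O^1+t)-A_b(J-O^1)$.

Choose $j$ with $\theta^jt\in(\delta_0/\theta,\delta_0]$. Since $t\ge cR^{-3D-1}$, we have $L_1-j\to\infty$ as $R\to\infty$. If $\delta_1$ is small, at least half of $J_*$ is covered by the $j$-th level subtiles $Y$ of the first partner that lie in $J_*$. Apply Lemma~\ref{lem:rough} in each $Y$, using Lemma~\ref{lem:avg}(a). We get two subintervals of $Y$ of length $\eta_0\theta^{-j}$ on which, for $i=1$ or $i=2$, the values of $\langle\xi,G_i\rangle$ differ by at least $c_1/2$.

By Lemma~\ref{lem:avg}(b), the average of the rescaled function $\Theta^{k_i}M_{k_i+L_1}$ over either subinterval equals the value of $G_i$, up to the same additive constant and an error $O((L_1-j)\theta^{j-L_1})=o(1)$. So the mean square deviation of its $\xi$-component on $Y$ from any constant is at least $c$. Summing over $Y$ proves \eqref{eq:two}.

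By \eqref{eq:two}, for a fixed $\xi$ the tiles with $\Vk_P(\xi)<c_2/2$ have only $O(1)$ different offsets. The quadratic forms $\Vk_P$ have norm at most $CL_1$. So if $\Vk_P(\xi)<c_2/8$ for some unit $\xi$, then $\Vk_P<c_2/2$ at some point of a fixed $c/\sqrt{L_1}$-net of the sphere. This net has at most $(\log R)^C$ points. Take $c_0=\min\{c_2/8,1/2\}$.
\end{proof}

\subsection{Visits to sparse sets}
The following is a discrete parabolic maximum principle. The proof adapts the method of touching by affine functions from \cite{Krylov,Tso}.

\begin{lemma}\label{lem:abp}
Let $(Y_n)_{n\le N}$ be a martingale in $\R^D$ for a finite filtration, with $Y_0$ constant and $|Y_{n+1}-Y_n|\le b\le\rho$. Let $a>0$, and let $B_n\subset\R^D$ be covered by $N_n$ sets of diameter at most $a/(2b)$. Call $n<N$ a \emph{visit} if $|Y_j|\le\rho$ for all $j\le n$, if $Y_n\in B_n$, and if the conditional covariance of $Y_{n+1}$ is at least $aI$. Then the expected number $m$ of visits satisfies
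\[
m^{D+1}\le C_D\,(\rho b/a)^D\sum_nN_n .
\]
\end{lemma}

\begin{proof}
Assume $m>0$. View the filtration as a tree, stopped at depth $N$ or when $|Y|>\rho$. For a node $w$, let $Y_w$ be the value of the martingale. Let $W(w)$ be the expected number of visits from $w$ on, including $w$ itself. Then $W=m$ at the root and $W=0$ at the leaves.

Consider the affine functions $\varphi(y)=r+\langle\xi,y\rangle$ with $|\xi|\le m/(8\rho)$ and $m/4\le r\le m/2$. They satisfy $0\le\varphi<m$ at all points $Y_w$. Given $\varphi$, let $n$ be the largest depth of a node $w$ with $W(w)>\varphi(Y_w)$, and take the first such node in a fixed ordering. It is not a leaf, and $W\le\varphi(Y)$ at all nodes of depth $n+1$. By the martingale property, $w$ must be a visit. Assign to $\varphi$ the depth $n$ and the first covering set of $B_n$ that contains $Y_w$.

Let $\varphi,\varphi'$ have the same assignment, with nodes $w,w'$ and $y=Y_w$, $y'=Y_{w'}$. At depth $n+1$ we have
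\[
W\le\min\{\varphi,\varphi'\}=\tfrac12(\varphi+\varphi')-\tfrac12|\varphi-\varphi'| .
\]
For a centered variable $Z$ and a constant $z$ we have $\EE|z+Z|\ge\frac12\EE|Z|$. At a visit, $\EE|\langle\xi-\xi',Y_{n+1}-Y_n\rangle|\ge(a/b)|\xi-\xi'|$. Therefore
\[
\varphi(y)<W(w)\le1+\tfrac12(\varphi+\varphi')(y)-\tfrac a{4b}|\xi-\xi'| .
\]
Add the symmetric inequality at $w'$ and use $|y-y'|\le a/(2b)$. This gives $|\xi-\xi'|\le8b/a$. If $\xi=\xi'$, the two inequalities give $|r-r'|\le2$.

So the pairs $(\xi,r)$ with a given assignment have volume at most $C_D(b/a)^D$. The total volume of all pairs is a constant times $m^{D+1}\rho^{-D}$.
\end{proof}

Put $\rho=R^{1+\eps}$. Call a level $k$ \emph{regular} if $|M_k|\ge R^{1/2}$ and $|M_j|\le\rho$ for all $j\le k$.

\begin{lemma}\label{lem:occupy}
There is $c_3=c_3(\zeta)\in(0,1)$ such that, for every union $E$ of intervals of length $1/R$,
\[
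\EE\,\#\{k<N:\ k\text{ is regular},\ O_k\in E\}\le R^{2+3\eps}\bigl(|E|^{1/(D+1)}+R^{-c_3}\bigr).
\]
\end{lemma}

\begin{proof}
First consider the regular levels with $O_k\in\Ok$. Baker's theorem on linear forms in logarithms \cite[Theorem 3.1]{Baker} gives $|\lambda_i^j-1|\ge(2j)^{-C}$ for $j\ge1$. If $O_{k+j}=O_k$, then $|(\Theta^j-I)\iota(O_k)|\le Cj$ by \eqref{eq:offset}. For regular $k$ this forces $j\ge R^{c_3}$. So along every path there are at most $(\log R)^C(NR^{-c_3}+1)$ such levels.

Next discard the first $L_1$ levels. After them $|O_k'|\le C$, by \eqref{eq:start}. By \eqref{eq:norm}, the points $z\in\Z[\theta]$ in an interval of length $1/R$ with $|z'|\le C$ have $cR^{1/D}$-separated images under $\iota$. Hence the set
\[
Z=\{z\in\Z[\theta]\cap E:\ |z'|\le C,\ |\iota(z)|\le2\rho\}
\]
has at most $C|E|\rho^D$ elements. If $k$ is regular and $O_k\in E$, then $M_k$ lies within distance $C$ of $\Theta^{-k}\iota(Z)$.

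For each $r\in[L_1,2L_1)$, condition on level $r$ and apply Lemma~\ref{lem:abp} to $Y_n=M_{r+nL_1}$. We take $b=CL_1$, $a=c_0$ and $N_n\le(\log R)^C|E|\rho^D$. By Lemma~\ref{lem:elliptic}, the regular levels with $O_k\in E\setminus\Ok$ are visits. Since $N\le\rho^2$, their expected number is at most $(\log R)^C\rho^2|E|^{1/(D+1)}$.
\end{proof}

\subsection{Transience}\label{sec:trans}
At most offsets the walk has nearly the covariance that it would have for independent tilings. Put $L_2=\lfloor\frac12\log_\theta R\rfloor$.

\begin{lemma}\label{lem:cov}
For each $\eps_1>0$ there is $c_4=c_4(\zeta,\eps_1)>0$ such that, for large $R$, the following holds. There is a union $E_0$ of intervals of length $1/R$, with $|E_0|\le R^{-c_4}$, such that
\[
\|\Cov_P(M_{k+L_2})-2L_2\Sigma\|\le\eps_1L_2
\]
for every $k$-tile $P$ with $O(P)\notin E_0$. Here $\Cov_P$ is the covariance for $y$ uniform in $P$.
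\end{lemma}

\begin{proof}
Write $L=L_2$. By Lemma~\ref{lem:avg}, $\Cov_P(H_{k+L})=L\Sigma+O(1)$. The same holds for $\wt H_{k+L}$. To see this, split $P$ into tiles of $\wt\Tk$, with $O(1)$ tiles of each level $k+i$. On such a tile the covariance is $L\Sigma+O(1+i)$, and the mean is within $O(1+i)$ of a fixed value. Bounded perturbations change these covariances by $O(\sqrt L)$. So it remains to estimate the cross-covariance of $H_{k+L}$ and $\wt H_{k+L}$.

On $[0,u_a)$, let $f_{a,i}$ be the $i$-th difference of the martingale $A_a(P_i(y))$, extended by zero. Up to $O(\sqrt L)$, a bounded factor and conjugation by $\Theta^k$, the cross-covariance is a sum of $O(1)$ terms
\[
g(t)=\sum_{1\le i,i'\le L}g_{i,i'}(t),\qquad g_{i,i'}(t)=\int f_{a,i}(y)\otimes f_{b,i'}(y-t)\,dy .
\]
There is one term for each $k$-tile of $\wt\Tk$ that meets $P$, and $t-O(P)$ lies in a fixed finite set.

The function $f_{a,i}$ is bounded, has total variation $O(\theta^i)$, and has a primitive of size $O(\theta^{-i})$. Hence, for $i'\le i$, the function $g_{i,i'}$ has size $O(\theta^{i'-i})$, Lipschitz constant $O(\theta^{i'})$, and a primitive of size $O(\theta^{-i})$. The case $i'\ge i$ is symmetric. So its dyadic martingale difference at the scale $2^{-n}=\theta^{-\nu}$ is at most
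\[
C\theta^{\min\{i,i',\nu\}-\max\{i,i',\nu\}} .
\]
These bounds have a bounded sum over $i,i'$. Thus the dyadic martingale of $g$ has bounded increments, and its initial values on unit intervals are bounded. Also $g$ has Lipschitz constant $O(\theta^L)$, so it is within $O(1)$ of this martingale after $O(L)$ steps.

The support of $g$ is bounded. Azuma's inequality now gives $|\{t:\|g(t)\|>c\eps_1L\}|\le Ce^{-c\eps_1^2L}$. Since $\theta^L\le\sqrt R$, a bound of the same form holds for the $1/R$-neighborhood of this set. Let $E_0$ be the union of the finitely many relevant translates of these neighborhoods, over all $a,b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:walk}]
Put $\Psi(y)=|\Sigma^{-1/2}y|^{-1}$ for $y\in\R^D$. Then
\[
\tr(\Sigma\,\nabla^2\Psi)=(3-D)\Psi^3\le-\Psi^3 .
\]
This is the only place where we use $D\ge4$. Fix $\eps_1=\eps_1(\zeta)$ small, and take $E_0$ from Lemma~\ref{lem:cov}. By Taylor's formula, when $|M_k|\ge R^{1/2}$ and $R$ is large,
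\[
\EE\bigl(\Psi(M_{k+L_2})\mid P_k\bigr)\le\Psi(M_k)+CL_2^2|M_k|^{-3}\,1_{E_0}(O_k).
\]
The third-order term is $O(L_2^3|M_k|^{-4})$, and for $O_k\notin E_0$ it is absorbed by the negative second-order term.

Stop at the first multiple $k$ of $L_2$ such that $|M_k|<R^{1-2\eps}$, or $\max_{j\le k}|M_j|>\rho$, or $k\ge N$. By optional stopping, \eqref{eq:start} and Lemma~\ref{lem:occupy}, the probability that $|M_k|<R^{1-2\eps}$ at this time is at most
\[
CR^{1-2\eps}\Bigl(R^{-(1-\eps)}+L_2^2R^{-3(1-2\eps)}R^{2+3\eps}\bigl(R^{-c_4/(D+1)}+R^{-c_3}\bigr)\Bigr).
\]
This is at most $CR^{-\eps}$ if $\eps_0$ is small. By Doob's inequality, $|M_j|$ exceeds $\rho$ before time $N+L_2$ with probability at most $CN/\rho^2\le CR^{-\eps}$. Thus, outside probability $CR^{-\eps}$, all levels $k<N$ are regular.

Now let $E'$ be a union of intervals of length $1/R$ with $|E'|\le R^{-4(D+1)\eps}$. Since $N\ge R^2$, Lemma~\ref{lem:occupy} gives, for $4\eps\le c_3$,
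\begin{equation}\label{eq:visits}
\EE\,\#\{k<N:O_k\in E'\}\le CNR^{-\eps}.
\end{equation}

By unique ergodicity, $\Gamma(E,h\theta^kv_0)$ is the mean, over the $k$-tiles $P$ of $\Tk$, of the number of $k$-tiles of $\wt\Tk$ whose left endpoint $\wt p$ satisfies $\theta^k(p-\wt p)\in E$. Here $p$ is the left endpoint of $P$. This number is at most $C_B$. It vanishes unless $O(P)\in E':=\Delta_B-E$, where $\Delta_B$ is a finite set depending only on $\zeta$ and $B$. All $k$-tiles have comparable lengths. So the proposition follows by averaging \eqref{eq:visits} over $P_0$.
\end{proof}

\subsection{Application to spectral measures}
We return to the suspension flow with roof vector $s$ and to the clicks of Section~\ref{sec:clicks}.

\begin{lemma}\label{lem:corr}
There is $c_5=c_5(\zeta)>0$ with the following property. Let $\eps\le\eps_0$, let $R\ge R_0(\zeta,\eps)$, and let $h,N$ be as in Proposition~\ref{prop:walk}. Let $n\ge n_0$, $N\le3\kappa n$, $n<m\le n+\log_\theta R$, and $k\ge c_5^{-1}\eps\log R$. Put $\Pi(\om)=\PP_\om(X_{n,m}\ge k)$. Then for every unit vector $g\in\Hk_n$,
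\[
\sum_{m\le j<m+N}\Bigl|\int e(h\om t_j)\,\Pi(\om)\,d\sig_g(\om)\Bigr|\le CNR^{-\eps}.
\]
\end{lemma}

\begin{proof}
Let $\psi_w=\psi_{m,w}$ be the level-$m$ profiles of $g$, and define $F_{w',w}$ by $\wh F_{w',w}=\Pi\,\wh\psi_{w'}\overline{\wh\psi_w}$. The function $\Pi$ is a trigonometric polynomial with frequencies of size at most $t_m$. So $F_{w',w}$ is supported in $[-C\theta^m,C\theta^m]$, and $|F_{w',w}|\le C\theta^m$ by \eqref{eq:psi}.

Expand $g$ over supertiles. The sequence of level-$m$ supertiles, seen from a typical one, has law $\mu$. We get
\begin{equation}\label{eq:palm}
\int e(\om t)\,\Pi\,d\sig_g=\varrho_m\int\sum_{l\in\Z}F_{w_l,w_0}\bigl(t-p^s_l(x)\bigr)\,d\mu(x).
\end{equation}
Here $\varrho_m\le C\theta^{-m}$ is the density of level-$m$ supertiles, $w_l=x_{l-1}x_lx_{l+1}$, and $p_l^s(x)$ is the position of the supertile $\zeta^m(x_l)$ relative to $\zeta^m(x_0)$. For each $x$ only $O(1)$ terms are non-zero.

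Let $G$ range over a partition of $\R$ into intervals of length $\theta^n$, and put $Z_G=\theta^{-m}\max_{w,w'}\sup_{3G}|F_{w',w}|$. We claim that
\begin{equation}\label{eq:ZG}
\sum_G\theta^{n-m}Z_G^2\le Ce^{-ck}.
\end{equation}
Fix $F=F_{w',w}$ and write $F=\sum_{I\in\Dk_n}F_I$, with $\wh F_I=1_I\wh F$. By \eqref{eq:chernoff}, $\Pi e^{-cQ_{n,m}}\le e^{-c'k}$ everywhere, for some $c'>0$. Lemma~\ref{lem:weight} then gives $\sup_I|\wh F|\le\theta^{2m}W_Ie^{-c'k}$. Put $W_I'=\theta^{-m}\int_I|\wh F|$, so that $\sum W'_I\le C$ by \eqref{eq:psi}. By \eqref{eq:sample},
\[
\sum_G\theta^{n-m}\theta^{-2m}\sup_{3G}|F_I|^2\le C\theta^{-3m}\int_I|\wh F|^2\le CW_IW_I'e^{-c'k}.
\]
Since $\sum_I(W_IW'_I)^{1/2}\le C$, the triangle inequality in $\ell^2$ proves \eqref{eq:ZG}.

Let $E$ be the union of the intervals $\theta^{-m}G$ with $Z_G>R^{-\eps}$. These intervals have length at least $1/R$, and they lie in $[-B,B]$ with $B=B(\zeta)$. By \eqref{eq:ZG}, $|E|\le CR^{2\eps}e^{-ck}\le R^{-5(D+1)\eps}$ if $c_5$ is small.

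Take $t=ht_j$ in \eqref{eq:palm}. In a non-zero term, $|p_l^s(x)|$ is the $s$-length of a legal word made of $O(R)$ supertiles of level $j$ and $O(1)$ supertiles of each lower level. By \eqref{eq:length},
\[
ht_j-p_l^s(x)=\theta^m\bigl(h\theta^{j-m}v_0-p_l(x)\bigr)+O_s(R\theta_*^j).
\]
Since $j\le(1+3\kappa)n+\log_\theta R$ and $R^2\le3\kappa n$, the error is at most $\theta^n$ for $n\ge n_0$. So \eqref{eq:palm} has modulus at most $CR^{-\eps}+C\,\Gamma(E,h\theta^{j-m}v_0)$. Now apply Proposition~\ref{prop:walk}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main} in the Salem case]
Fix $k\ge\max\{8,240c_5^{-1}\log\theta\}$ so large that the bound in Lemma~\ref{lem:stall} is at most $1/8$. Then fix $\Lambda$ satisfying \eqref{eq:Lambda} and so large that
\[
\eps:=\frac{c_5k}{2\Lambda\log\theta}\le\min\{\eps_0,1\}.
\]
Put $\beta=\eps/12$; then $1/\Lambda\le\beta/10$. For large $\ell$ set
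\[
R=\Bigl\lfloor\tfrac12\sqrt{\ell/(10\log\ell)}\Bigr\rfloor,\qquad r=\lfloor\Lambda^{-1}\log_\theta R\rfloor,\qquad N=\lceil2L\rceil .
\]
Then $R^2\le N\le R^{2+\eps}$, $rk\ge c_5^{-1}\eps\log R$, and $4^r\le R^{1/\Lambda}\le\ell^{\beta/10}$. Call a time $n'$ \emph{rich} if $X_{n',n'+r\Lambda}\ge rk$.

{\bf Step 1.} \emph{A rich time is unlikely to be followed by a long run.}

Let $n'\ge n$ and $m=n'+r\Lambda$. Let $\sig$ be the law of $\om$ given $\Fk_{n'}$, and put $\Pi(\om)=\PP_\om(n'\text{ is rich})$. If $[n',n'+2L)$ contains an $\ell$-run, then $[m,m+N)$ contains an interval of $\lceil\ell/2\rceil$ times without a click.

Given $\om$, the probability that this happens on some interval where $\sum q_j\ge10\log\ell$ is at most $N\ell^{-10}$. An interval of this length with $\sum q_j<10\log\ell$ contains at least $\ell/4$ times $j$ with $q_j\le40\ell^{-1}\log\ell$. For these $j$ we have $\|\om t_j\|\le1/(2R)$. The Fej\'er kernel
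\[
\mathsf F(x)=\frac1R\sum_{|h|<R}\Bigl(1-\frac{|h|}R\Bigr)e(hx)
\]
is non-negative, and it is at least $4/\pi^2$ when $\|x\|\le1/(2R)$. Given $\om$, the clicks before and after $m$ are independent. So the conditional probability that $n'$ is rich and $[n',n'+2L)$ contains an $\ell$-run is at most
\[
N\ell^{-10}+\frac C\ell\sum_{m\le j<m+N}\int\mathsf F(\om t_j)\,\Pi(\om)\,d\sig(\om).
\]
Bound the terms with $|h|<R^{1-\eps}$ trivially, and the others by Lemma~\ref{lem:corr}. The result is at most
\begin{equation}\label{eq:rich}
C(N/\ell)R^{-\eps}\le C\ell^{\beta-\eps/3}=C\ell^{-3\beta}.
\end{equation}

{\bf Step 2.} \emph{A rich time occurs after few clicks.}

Starting from a stopping time $\nu\ge n$, put $\nu_i=\tau_{ik}(\nu)$. For $i\ge1$, say that \emph{round $i$ fails} if $\nu_i<\infty$ and $\nu_{i+1}>\nu_i+\Lambda$. Let $\pi_j$ be the probability, given $\Fk_\nu$, that none of the first $j$ rounds fails. By Lemma~\ref{lem:stall}, $\pi_1\ge7/8$.

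The outcomes of the first $j-1$ rounds are known at time $\nu_j$. So Lemma~\ref{lem:stall}, applied at $\nu_j$, gives $\pi_j-\pi_{j+1}\le\pi_{j-1}/8$. By induction, as in the proof of the Lov\'asz local lemma, $\pi_{j+1}\ge\pi_j/2$. Hence $\pi_r\ge2^{-r}$. If none of the first $r$ rounds fails and $\nu_1<\infty$, then $\nu_1$ is rich.

Make $4^r$ such attempts in succession, starting at time $n$. Each uses $(r+1)k$ clicks, and $(r+1)k4^r\le\ell^{\beta/6}$ for large $\ell$. So if $\tau<\infty$, all the attempts end by time $\tau$. The probability that they all end and each has a failing round is at most $(1-2^{-r})^{4^r}\le e^{-2^r}\le\ell^{-2}$.

Apply \eqref{eq:rich} at the stopping time $\nu_1$ of each attempt. Outside conditional probability $\ell^{-2}+C4^r\ell^{-3\beta}\le\ell^{-\beta}$, either $\tau=\infty$, or one of these times is rich and serves as $\tau'$ in \eqref{eq:enough}. This completes the proof of Proposition~\ref{prop:main}, and with it the proofs of Theorems \ref{th:main} and \ref{th:qwm}.
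\end{proof}

\end{document}
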